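# Local asymptotic mixed normality and efficient Hurst index estimation for stochastic differential equations driven by fBm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a multidimensional elliptic stochastic differential equation driven by a fractional Brownian motion with Hurst index $H>1/4$, observed at $n$ equidistant times of a fixed interval. We prove local asymptotic mixed normality jointly in $H$ and the diffusion coefficient, compute the Fisher information, and construct estimators that attain the resulting bounds. In particular, $H$ can be estimated without any knowledge of the coefficients as accurately as from $d$ independent fractional Brownian motions of unknown scale. The proof offsets a change of parameters by a shift of the noise that keeps all observations fixed. The Skorohod integral of this shift is then identified with a sum of lagged second-order quadratic variations.

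**Keywords:** fractional Brownian motion, rough differential equation, LAMN, efficiency, Hurst index, second-order difference, Malliavin calculus, Skorohod integral.

## 1 Introduction

The object of this paper is the $d$-dimensional equation
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dB^H_t,\qquad X_0=x_0,\quad t\in[0,1].\tag{1.1}$$
Here $B^H$ is an $m$-dimensional fractional Brownian motion (fBm) with $H>1/4$, and $a=\sigma\sigma^\top$ is nondegenerate. The solution is the limit of the solutions driven by piecewise linear interpolations of $B^H$. It is the Young solution for $H>1/2$, the Stratonovich solution for $H=1/2$, and the rough path solution for $H<1/2$. For $H\le1/4$ and $m\ge2$ this construction breaks down [CQ02]. We observe $X_{1/n},X_{2/n},\dots,X_1$ and let $n\to\infty$.

For $d=m=1$ and $H>1/2$, estimators of $H$ based on the second-order differences
$$\Delta^{(2)}_k=X_{(k+2)/n}-2X_{(k+1)/n}+X_{k/n}$$
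were studied in [BL08, KM12, KS15]. Yamagishi [Yam24] proved a mixed central limit theorem at rate $n^{-1/2}$ for such an estimator, together with an asymptotic expansion of its law. In several dimensions, Leahy and Nilssen [LN24] obtained consistency and almost sure rates for estimators of $H$ and $\sigma$ when $H>1/3$. These results concern particular estimators. They leave open how accurately $H$ and $\sigma$ can be estimated at all.

The answer depends on the likelihood. For elliptic diffusions, local asymptotic mixed normality (LAMN) is due to Dohnal [Doh87] in dimension one and to Gobet [Gob01] in general. For $X=\sigma B^H$ with constant $\sigma$, local asymptotic normality (LAN) is due to Brouste and Fukasawa [BF18]. The first two results use the Markov property, and the third uses an explicit Gaussian density. Equation (1.1) has neither, and in general no change of variables makes its noise additive.

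We prove LAMN for (1.1) for all $H\in(1/4,1)$ and all $d\le m$, with no commutativity assumption. We also construct efficient estimators, both of $H$ when $b$ and $\sigma$ are unknown functions and of all parameters in a parametric model. To our knowledge, no such result was available for (1.1) with $H\ne1/2$.

Section 2 states the results and explains the method. Section 3 contains preliminaries, and Section 4 develops order estimates for weighted quadratic forms. The theorems are proved in Section 5, with some technical lemmas postponed to Section 6.

We end with related work and the ideas that we borrow. Efficient estimators for fractional Gaussian noise appear in [FT19, BSV20]. LAN for other Gaussian fractional models is proved in [ST23, CSZ26], and for the drift of a continuously observed equation with additive noise in [LNT19]. Approximate likelihoods for (1.1) are discussed in [CT13, PT16] and in the survey [ABP26]. Representing the score by a Skorohod integral is Gobet's idea; he applies it to one Markov transition at a time, as do Fukasawa and Ogihara [FO20]. The non-diagonal rate matrix comes from [BF18]. Our treatment of weighted variations by integration by parts follows [NNT10, Yam24]; see [LT20] for a rough path approach. Bounding Malliavin derivatives by means of independent copies of the noise is a device of Inahama [Ina14].

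### 1.1 Notations

- $C_b^\infty$ is the space of smooth functions that are bounded together with all derivatives. Bounds and convergence in it refer to each $C^k_b$ norm.
- For a function on $(-\pi,\pi)$ we write $\langle\psi\rangle=(2\pi)^{-1}\int_{-\pi}^\pi\psi$.
- $\|\cdot\|_{j,p}$ is the Malliavin–Sobolev norm. As in [Yam24], $F_n=O_M(\beta_n)$ means $\|F_n\|_{j,p}=O(\beta_n)$ for all $j,p$.
- A hat, as in $\hat O$, $\hat O_M$, $\hat O_{L^2}$ or $\hat O_P$, means that the bound holds with an extra factor $n^\eta$ for every $\eta>0$. Thus powers of $\log n$ are $\hat O(1)$.
- Estimates involving time indices or lags are uniform in them.
- $L=\lfloor\log n\rfloor$ and $\mathcal K=\{L,\dots,n-L-2\}$.

## 2 Main results and strategy

A *model* is a triple $\mathfrak m=(H,b,\sigma)$ satisfying the following assumption. We write $P^n_{\mathfrak m}$ for the law of the observations.

**Assumption 2.1.** $H\in(1/4,1)$, the coefficients $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times m}$ belong to $C_b^\infty$, and $a=\sigma\sigma^\top$ is uniformly positive definite.

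Models $\mathfrak m_n=(H_n,b_n,\sigma_n)$ form a *local alternative with direction* $(u,\tau)$ if
$$u_n:=\sqrt n(H_n-H)\to u,\qquad \tau_n:=\sqrt n\,(n^{H-H_n}\sigma_n-\sigma)\to\tau,\qquad b_n-b=O(n^{-1/2}\log n),$$
where the last two relations hold in $C_b^\infty$. We put $\dot a=\tau\sigma^\top+\sigma\tau^\top$.

The spectral density of fractional Gaussian noise is
$$f_H(\omega)=C_H|1-e^{i\omega}|^2\sum_{j\in\mathbb Z}|\omega+2\pi j|^{-1-2H},\qquad C_H=\Gamma(2H+1)\sin\pi H .$$
Let $\ell_H=\partial_H\log f_H$, so that $\ell_H(\omega)=-2\log|\omega|+O(1)$. The Fisher information will be
$$\mathcal I(u,\tau)=\frac12\int_0^1\Big\langle\operatorname{tr}\Big[\big(a^{-1}\dot a(X_t)+u\,\ell_H I\big)^2\Big]\Big\rangle\,dt .\tag{2.1}$$
We denote by $\mathcal I_n(u,\tau)$ its Riemann sum over the observation times.

Second-order differences of fBm have spectral density $g_H=|1-e^{i\omega}|^2f_H$ and covariances $\gamma_H(r)=\langle g_He^{ir\omega}\rangle$. For an even real sequence $c=(c_r)_{|r|\le L}$, put $\psi_{c,H}=g_H\sum_rc_re^{ir\omega}$. Then
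$$\sum_rc_r\gamma_H(r)=\langle\psi_{c,H}\rangle,\qquad\sum_rc_r\partial_H\gamma_H(r)=\langle\psi_{c,H}\,\ell_H\rangle.\tag{2.2}$$
Let $c^{(1)}(H)$ minimize $\langle(\psi_{c,H}-1)^2\rangle$, and let $c^{(2)}(H)$ minimize $\langle(\psi_{c,H}-\ell_H)^2\rangle$. Define
$$Q_n(G,c)=\frac1{\sqrt n}\sum_{k\in\mathcal K}\sum_{|r|\le L}c_r\Big\{n^{2H}(\Delta_k^{(2)})^\top G(X_{k/n})\Delta^{(2)}_{k+r}-\gamma_H(r)\operatorname{tr}(Ga)(X_{k/n})\Big\},$$
$$S_n(u,\tau)=Q_n(G_1,c^{(1)}(H))+Q_n(G_2,c^{(2)}(H)),\qquad G_1=\tfrac12a^{-1}\dot aa^{-1},\quad G_2=\tfrac u2a^{-1}.$$
The statistic $S_n$ is linear in $(u,\tau)$.

**Theorem 1.** *For every model $\mathfrak m$ and every local alternative with direction $(u,\tau)$,*
$$\log\frac{dP^n_{\mathfrak m_n}}{dP^n_{\mathfrak m}}=S_n(u,\tau)-\frac12\mathcal I_n(u,\tau)+o_P(1)\qquad\text{under }P^n_{\mathfrak m}.$$
*Moreover, $\mathcal I_n(u,\tau)\to\mathcal I(u,\tau)$ almost surely, and $S_n(u,\tau)$ converges stably to the mixed normal law $\mathcal N(0,\mathcal I(u,\tau))$.*

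Here the likelihood ratio is the density of the absolutely continuous part.

We next estimate $H$ when $b$ and $\sigma$ are unknown. Split $\mathcal K$ into $L$ consecutive blocks $\mathcal K_j$ whose sizes differ by at most one, and set
$$R_j(r)=\sum_{k\in\mathcal K_j}\Delta_k^{(2)}(\Delta_{k+r}^{(2)})^\top,\qquad\hat\rho_r=\frac1{dL}\sum_{j=1}^L\operatorname{tr}\big(R_j(0)^{-1}R_j(r)\big).$$
Let $c^{(0)}(H)$ be $c^{(2)}(H)$ minus the multiple of $c^{(1)}(H)$ that makes $\langle\psi_{c^{(0)},H}\rangle=0$. Define
$$\tilde H_n=\frac{\log(6+8\hat\rho_1+2\hat\rho_2)}{2\log2},\qquad \hat H_n=\tilde H_n+\gamma_{\tilde H_n}(0)\,\frac{\sum_rc_r^{(0)}(\tilde H_n)\,\hat\rho_r}{\sum_rc^{(0)}_r(\tilde H_n)\,\partial_H\gamma_{\tilde H_n}(r)} .$$
An estimator is given an arbitrary fixed value wherever its formula is undefined. Put
$$v_H=\frac2{d\,(\langle\ell_H^2\rangle-\langle\ell_H\rangle^2)} .$$

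**Theorem 2.** *Let $\mathfrak m$ be a model.*

*(i) If $H_n\to H$ and $(b_n,\sigma_n)\to(b,\sigma)$ in $C_b^\infty$, then $\sqrt n(\hat H_n-H_n)\to\mathcal N(0,v_H)$ in law under $P^n_{(H_n,b_n,\sigma_n)}$.*

*(ii) The variance $v_H$ is optimal, even if $b$ is known and $\sigma$ is known up to a constant factor. More precisely, let*
$$\mathfrak m_n(u)=\big(H+u/\sqrt n,\ b,\ n^{u/\sqrt n}e^{-u\langle\ell_H\rangle/(2\sqrt n)}\sigma\big).$$
*For any estimators $\check H_n$, and any bounded, continuous, even function $w\ge0$ that is nondecreasing on $[0,\infty)$,*
$$\lim_{K\to\infty}\liminf_{n\to\infty}\sup_{|u|\le K}E_{\mathfrak m_n(u)}\,w\big(\sqrt n(\check H_n-H)-u\big)\ge\int w\,d\mathcal N(0,v_H).$$
*Equality holds for $\hat H_n$.*

Thus the optimal variance is deterministic and does not depend on the coefficients. For comparison, take $d=1$ and evaluate the variance formula of [Yam24] at the end point $H=1/2$, with $n$ observations in total. The result is
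$$\frac{6}{(2\log2)^{2}}\cdot\frac{\int_0^1\sigma(X_t)^4dt}{\big(\int_0^1\sigma(X_t)^2dt\big)^2}\ge3.12,$$
whereas $v_{1/2}\approx0.385$.

Finally, let $\theta\mapsto(b_\theta,\sigma_\theta)$ be a smooth map from an open subset of $\mathbb R^q$ into $C_b^\infty$, with Assumption 2.1 holding at each point. Write $\vartheta=(H,\theta)$. In each of the following two cases we define a rate matrix $r_n$ and attach a direction to $(u,w)\in\mathbb R^{1+q}$.

**(A) Unknown scale.** Assume that $\partial_{\theta_1}\sigma_\theta=\sigma_\theta$ identically, and that the $q$ functions $t\mapsto\partial_{\theta_i}a_\theta(X_t)$ are a.s. linearly independent. Set
$$r_n(u,w)=n^{-1/2}(u,\ w_1+u\log n,\ w_2,\dots,w_q).$$
The direction is $(u,\ w\cdot\partial_\theta\sigma_\theta)$.

**(B) Known scale.** Assume that these $q$ functions and $t\mapsto a_\theta(X_t)$ are a.s. linearly independent. Set $r_n(u,w)=n^{-1/2}(u/\log n,\ w)$. The direction is $(0,\ w\cdot\partial_\theta\sigma_\theta-u\sigma_\theta)$.

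Along these directions, $S_n$ and $\mathcal I$ are a linear and a quadratic form in $(u,w)$. Denote their coefficient vector and matrix by $S_n(\vartheta)$ and $\mathcal I(\vartheta)$.

**Theorem 3.** *In both cases the family is LAMN at $\vartheta$, with rate $r_n$ and a.s. positive definite information $\mathcal I(\vartheta)$. If $\tilde\vartheta_n-\vartheta=O_P(n^{-1/3})$, then the estimator $\hat\vartheta_n=\tilde\vartheta_n-(\partial_\vartheta S_n(\tilde\vartheta_n))^{-1}S_n(\tilde\vartheta_n)$ satisfies*
$$r_n^{-1}(\hat\vartheta_n-\vartheta)=\mathcal I(\vartheta)^{-1}S_n(\vartheta)+o_P(1)\longrightarrow\mathcal N(0,\mathcal I(\vartheta)^{-1})\quad\text{stably}.$$
*Such a preliminary estimator $\tilde\vartheta_n$ exists if $\theta$ lies in a known compact convex parameter set and, almost surely, no other point $\theta'$ of that set satisfies $a_{\theta'}(X_\cdot)=a_\theta(X_\cdot)$.*

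Hence $\hat\vartheta_n$ attains the bound of Jeganathan's convolution theorem [Jeg82]. The optimal rate for $H$ is $\sqrt n$ in case (A) and $\sqrt n\log n$ in case (B).

The proof of Theorem 1 goes as follows. We join $\mathfrak m$ to $\mathfrak m_n$ by a curve of models indexed by $s\in[0,1]$. We then look for a random Cameron–Martin shift that moves all $n$ observations exactly as a change of $s$ does. Many shifts do this, and we need one whose Skorohod integral is nearly a function of the data.

Our shift has two parts. The first is explicit and has the right effect to leading order, and its Skorohod integral is close to $S_n-s\mathcal I_n$. The second removes the remaining error exactly, one sampling interval at a time. Its norm is $\hat O(n^{-\kappa})$, where
$$\kappa=\min\{2H-\tfrac12,\ 1-H\}.$$
This exponent is positive precisely for $H\in(1/4,1)$. Integration by parts then gives an approximate linear differential equation for the law of the data, with an error that is small in total variation. No estimate of a density is needed.

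## 3 Preliminaries

### 3.1 Fractional Brownian motion

Let $\mathfrak h$ be the real Hilbert space of functions $x\in L^2(\mathbb R;\mathbb C)$ with $x(-\lambda)=\overline{x(\lambda)}$, equipped with $\langle x,y\rangle=(2\pi)^{-1}\int x\bar y$. We call its elements *kernels*. Write $x_k(\lambda)=e^{ik\lambda}x(\lambda)$ for the shift by $k\in\mathbb Z$, and $x^i$ for the copy of $x$ in the $i$-th component of $\mathfrak h^m$. Put
$$\mu_H(\lambda)=C_H|\lambda|^{1-2H},\qquad \mathsf k^H(t)(\lambda)=\mu_H(\lambda)^{1/2}\,\frac{e^{it\lambda}-1}{i\lambda}.$$
One isonormal process on $\mathfrak h^m$, evaluated at the kernels $\mathsf k^H(t)^i$, realizes all the processes $B^H$ on a common space.

We work with $W_t=n^HB^H_{t/n}$. Its kernel is $n^{-1/2}\mathsf k^H(t)(\lambda/n)$, and this dilation is unitary and independent of $H$. Hence $W^i_t=I_1(\mathsf k^H(t)^i)$ for a second isonormal process $I_1$, which generates the same $\sigma$-field. The derivative $D$, the Skorohod integral $\delta$ and the double integral $I_2$ refer to $I_1$. We write $D_UF=\langle DF,U\rangle$ and use the standard facts [Nua06]
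$$\delta(FU)=F\delta(U)-D_UF,\qquad\|\delta^j(U)\|_{L^2}\le C\|U\|_{j,2}\quad(j=1,2).\tag{3.1}$$

The *path* of $x$ is the function $t\mapsto\langle x,\mathsf k(t)\rangle$, taken componentwise if $x\in\mathfrak h^m$. On functionals of $W$, the operator $D_x$ is differentiation along this path. We write $[x]$ for its total variation on $[0,n]$. Finally, set
$$\mathsf e=\mathsf k(1),\qquad\dot{\mathsf e}=\partial_H\mathsf e,\qquad\mathsf d=\mathsf e_1-\mathsf e .$$
The $\mathbb R^m$-valued Gaussian variables with kernels $\mathsf e_k$, $\dot{\mathsf e}_k$ and $\mathsf d_k$ are denoted by $\xi_k=W_{k+1}-W_k$, $\dot\xi_k$ and $\zeta_k=\xi_{k+1}-\xi_k$.

### 3.2 The approximating equation

Fix a model $\mathfrak m$. A sequence $(H_*,b_*,\sigma_*,\varepsilon,N)$, indexed by $n$, is *admissible* if
$$H_*\to H,\qquad (b_*,\sigma_*)\to(b,\sigma)\text{ in }C_b^\infty,\qquad\varepsilon n^{H_*}\to1 .$$
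The integers $N\ge1$ are arbitrary. Along such a sequence, $W$ and all kernels are taken at $H_*$. Let $W^N$ be the linear interpolation of $W$ with mesh $1/N$, and let $\mathsf X$ solve the ordinary differential equation
$$d\mathsf X_t=n^{-1}b_*(\mathsf X_t)\,dt+\varepsilon\sigma_*(\mathsf X_t)\,dW_t^N,\qquad\mathsf X_0=x_0,\quad t\in[0,n].\tag{3.2}$$

For fixed $n$ and $N\to\infty$, the vector $(\mathsf X_k)_{k\le n}$ converges in probability to the observations in the model $(H_*,b_*,\varepsilon n^{H_*}\sigma_*)$. Since $N$ may grow arbitrarily fast, any bound in probability or limit theorem for continuous functions of $(\mathsf X_k)$ carries over to the true observations.

Let $\Phi_k$ be the flow of (3.2) from time $k$ to time $k+1$. Derivatives such as $D_y\Phi_k$ are taken with the starting point frozen, and are then evaluated at $\mathsf X_k$. The next lemma is proved in Section 6.1.

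**Lemma 3.1.** *The following hold along every admissible sequence, for deterministic $x,y\in\mathfrak h^m$. Coefficients are evaluated at $\mathsf X_k$.*

*(i) $\mathsf X_l-\mathsf X_k=O_M((|l-k|/n)^{H_*})$, $\ D_x\mathsf X_k=O_M(\varepsilon[x])$ and $D_xD_y\mathsf X_k=O_M(\varepsilon^2[x][y])$.*

*(ii) With $\Sigma_*(v\otimes w)=(\nabla\sigma_*\cdot\sigma_*v)w$,*
$$\mathsf X_{k+1}-\mathsf X_k=\varepsilon\sigma_*\xi_k+\varepsilon^2\Sigma_*\int_k^{k+1}(W^N_t-W_k)\otimes dW_t^N+n^{-1}b_*+O_M(\varepsilon^3+\varepsilon n^{-1}).$$

*(iii) $D_y\Phi_k=\varepsilon\sigma_*\,(\langle y,\mathsf e_k^i\rangle)_{i\le m}+O_M(\varepsilon^2[y])$.*

*(iv) Let $\partial$ denote differentiation as $(H_*,b_*,\sigma_*)$ moves with a bounded velocity $(u,\beta,\tau)$ and $\varepsilon$ stays fixed. Then*
$$\partial\Phi_k=\varepsilon(\tau\xi_k+u\sigma_*\dot\xi_k)+O_M(\varepsilon^2+n^{-1}).$$
*If the path of $y$ stays fixed and $[y]=O(1)$, the total derivatives of $\mathsf X_k$ and $D_y\Phi_k$ are bounded in every $L^p$ by a power of $n$.*

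*(v) For each $t\in[0,1]$, $\mathsf X_{\lfloor nt\rfloor}\to X_t$ in probability.*

## 4 Order estimates for weighted quadratic forms

An admissible sequence is fixed throughout this section.

### 4.1 Kernels and their symbols

For a real function $\varphi\in C_c^\infty(\mathbb R)$ that does not depend on $n$, define
$$y^\varphi(\lambda)=\mu_{H_*}(\lambda)^{-1/2}\int\varphi(t)e^{it\lambda}dt.$$
The path of $y^\varphi$ is $t\mapsto\int_0^t\varphi$. We call $\varphi$ *null* if $\int_j^{j+1}\varphi=0$ for all $j\in\mathbb Z$, and *cardinal* if $\int_j^{j+1}\varphi=1_{\{j=0\}}$. We use two classes of kernels.

- **Type I** is generated by $\mathsf k(t)$ with $|t|\le L+2$, by $\dot{\mathsf e}$, and by $y^\varphi$ with $\varphi$ null.
- **Type II** is generated by $\mathsf d_r$ with $|r|\le L$, and by $y^\varphi$ with $\varphi$ arbitrary.

In both classes we allow linear combinations whose coefficients have $\ell^1$ norm $\hat O(1)$. The kernels $\mathsf d_r$ belong to both.

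**Lemma 4.1.** *Let $x,x'$ be of type I and let $y,y'$ be of type II. For $k\in\mathbb Z$,*
$$|\langle x_k,x'\rangle|\le\hat O(1)(1+|k|)^{2H_*-2}\log^2(2+|k|),\qquad|\langle y_k,y'\rangle|\le\hat O(1)(1+|k|)^{-2H_*}.$$
*For $0\le k\le n$ we have $[x_k]=\hat O(n^{(2H-1)_+})$ and $[y_k]=\hat O(1)$. For $v_0,\dots,v_{n-1}$ in any Hilbert space,*
$$\Big\|\sum v_k\otimes x_k\Big\|^2\le\hat O(n^{(2H-1)_+})\sum\|v_k\|^2,\qquad\Big\|\sum v_k\otimes y_k\Big\|^2\le\hat O(n^{(1-2H)_+})\sum\|v_k\|^2.\tag{4.1}$$

*Proof.* Each generator is $\mu^{\pm1/2}$ times the Fourier transform of a bounded function $\phi$ supported in an interval of length $O(L)$. The kernel $\dot{\mathsf e}$ has an additional factor of the form $\text{const}-\log|\lambda|$.

For $|k|=O(L)$, use the Cauchy–Schwarz inequality. For larger $|k|$, an inner product equals $\iint\phi_1(s)\phi_2(t)J(k+s-t)\,ds\,dt$, where $J$ is the Fourier transform of the product of the two multipliers. Away from zero, $J$ has the following form.

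- For two factors $\mu^{1/2}$, it is $|t|^{2H_*-2}$ times a polynomial of degree at most two in $\log|t|$.
- For two factors $\mu^{-1/2}$, it is a multiple of $|t|^{-2H_*}$.
- For one factor of each kind, it vanishes, or is a multiple of $|t|^{-1}$ if $\dot{\mathsf e}$ occurs.

Each $\phi$ with integral zero gains a factor $|k|^{-1}$. This applies to null functions and to $\mathsf d$, and it gives the first two bounds. Summing them over $|k|<n$ gives (4.1).

The path of $\mathsf k(t)$ is $s\mapsto\frac12(|s|^{2H_*}+|t|^{2H_*}-|s-t|^{2H_*})$. The path of $\dot{\mathsf e}$ is half the $H$-derivative of the path of $\mathsf e$. The path of $\mathsf d$ has derivative $O(|s|^{2H_*-3})$ at infinity. Integrating the absolute derivatives of these paths gives the bounds on the total variations. ∎

For $\omega\in(-\pi,\pi)$, put $\hat x(\omega)=(x(\omega+2\pi j))_{j\in\mathbb Z}\in\ell^2$. Then $\langle x_k,y\rangle=\langle e^{ik\omega}(\hat x,\hat y)_{\ell^2}\rangle$, and $|\hat{\mathsf e}|^2=f_{H_*}$. Let $\mathsf P(\omega)$ be the orthogonal projection onto $\hat{\mathsf e}(\omega)$.

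A *tensor* is a sum $\mathfrak p=\sum x\otimes y$ of boundedly many terms, with $x$ of type I and $y$ of type II. Its shift is $\mathfrak p_k=\sum x_k\otimes y_k$, and its *symbol* is the operator $\hat{\mathfrak p}=\sum\hat x\hat y^\dagger$ on $\ell^2$. With the Hilbert–Schmidt norm on symbols, we have
$$\sum_k(1+|k|)^{1/2}|\langle\mathfrak p_k,\mathfrak p\rangle|=\hat O(1),\qquad\sum_k\langle\mathfrak p_k,\mathfrak p\rangle=\big\langle\|\hat{\mathfrak p}\|^2\big\rangle.\tag{4.2}$$
The first relation follows from Lemma 4.1. The second is Parseval's identity for the integrable functions $(\hat x,\hat x')$ and $(\hat y,\hat y')$. It applies because one of them has summable Fourier coefficients: the first if $H_*<1/2$, and the second if $H_*\ge1/2$.

For even $c$ with $\sum|c_r|=\hat O(1)$, the tensor $\mathfrak q_c=\mathsf d\otimes\sum_rc_r\mathsf d_r$ and its transpose $\mathfrak q_c^\top$ both have symbol $\psi_{c,H_*}\mathsf P$.

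### 4.2 Estimates of weighted forms

Let $F_k$ be random scalars or matrices that vanish unless $0\le k<n$. We call them *regular weights* if, for deterministic $x,y$ and all $j,p$,
$$F_k=O_M(1),\quad D_xF_k=O_M(\varepsilon[x]),\quad D_xD_yF_k=O_M(\varepsilon^2[x][y]),\quad\sum_k\|F_{k+1}-F_k\|^2_{j,p}=O(\sqrt n).$$
By Lemma 3.1(i) and $H>1/4$, the weights $G(\mathsf X_k)$ are regular when $G$ is bounded in $C_b^\infty$. Products of regular weights, and their restrictions to an interval of indices, are regular. So are smooth functions of their averages over at most $L$ consecutive blocks.

For $m\times m$ weights define
$$U_n(F;x,y)=\frac1{\sqrt n}\sum_{k,i,j}F_k^{ij}I_1(x_k^i)\,y_k^j,\qquad T_n(F,x\otimes y)=\delta^2\Big(\frac1{\sqrt n}\sum_{k,i,j}F^{ij}_k\,x_k^i\otimes y_k^j\Big),$$
and extend $T_n$ linearly. Since $\delta^2$ depends only on the symmetrization of its argument,
$$T_n(F,\mathfrak p)=T_n(F^\top,\mathfrak p^\top).\tag{4.3}$$

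**Proposition 4.2.** *Let $F$ be regular.*

*(i) For every tensor $\mathfrak p$, with $C$ depending only on $m$,*
$$E\,T_n(F,\mathfrak p)^2\le C\big\langle\|\hat{\mathfrak p}\|^2\big\rangle\,\frac1n\sum_k\|F_k\|_{2,2}^2+\hat O(n^{-1/8}).$$

*(ii) Suppose that one of $x,y$ is of type I and the other is of type II. Then both $\delta(U_n(F;x,y))$ and $n^{-1/2}\sum_{k,i,j}F_k^{ij}I_2(x_k^i\otimes y_k^j)$ equal $T_n(F,x\otimes y)+\hat O_{L^2}(n^{-\kappa})$.*

*Proof.* It suffices to treat one pair $(i,j)$, which we drop from the notation.

(i) For $v_k=F_k$, $DF_k$ or $D^2F_k$,
$$\Big\|\sum_kv_k\otimes\mathfrak p_k\Big\|^2=\sum_r\langle\mathfrak p_r,\mathfrak p\rangle\Big(\sum_k\|v_k\|^2-\frac12\sum_k\|v_{k+r}-v_k\|^2\Big).$$
Regularity gives
$$n^{-1}\sum_kE\|v_{k+r}-v_k\|^2\le C\min(1,r^2n^{-1/2})\le C|r|^{1/2}n^{-1/8}.$$
The claim follows from (4.2) and (3.1).

(ii) By (3.1),
$$\delta(FI_1(x)y)=\delta^2(Fx\otimes y)+\delta(D_xF\,y),$$
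$$FI_2(x\otimes y)=\delta^2(Fx\otimes y)+\delta(D_xF\,y)+\delta(D_yF\,x)+D_xD_yF .$$
We must bound the last three terms after summation over $k$ and division by $\sqrt n$. By symmetry we may take $x$ of type I. Lemma 4.1 and (3.1) bound their $L^2$ norms, up to a factor $\hat O(1)$, by
$$\varepsilon n^{(2H-1)_++(1/2-H)_+},\qquad\varepsilon n^{(H-1/2)_+},\qquad\varepsilon^2n^{1/2+(2H-1)_+},$$
respectively. Each of these is $\hat O(n^{-\kappa})$. ∎

We now pass from the noise to the solution. Put $Y_k=\varepsilon^{-1}(\mathsf X_{k+2}-2\mathsf X_{k+1}+\mathsf X_k)$ and $a_*=\sigma_*\sigma_*^\top$.

**Proposition 4.3.** *Let $G_k$ be regular $d\times d$ weights supported on $\mathcal K$, and let $F_k=\sigma_*(\mathsf X_k)^\top G_k\sigma_*(\mathsf X_k)$. For $|r|\le L$,*
$$\frac1{\sqrt n}\sum_k\big\{Y_k^\top G_kY_{k+r}-\gamma_{H_*}(r)\operatorname{tr}(G_ka_*(\mathsf X_k))\big\}=T_n(F,\mathsf d\otimes\mathsf d_r)+\hat O_{L^2}(n^{-\kappa}).$$

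*Proof.* Apply Lemma 3.1(ii) to the two increments that make up $Y_{k+r}$, and expand the coefficients around $\mathsf X_k$. The two drift terms differ by $O_M(\varepsilon n^{-1})$. Therefore
$$Y_{k+r}=\sigma_*(\mathsf X_k)\zeta_{k+r}+\varepsilon\Sigma_*(\mathsf X_k)E_{k,r}+\hat O_M(\varepsilon^2+n^{-1}),$$
where
$$E_{k,r}=\Big(\int_{k+r+1}^{k+r+2}-\int_{k+r}^{k+r+1}\Big)(W_t^N-W_k)\otimes dW^N_t .$$
The variable $E_{k,r}$ lies in the chaoses of order at most two, and it is $\hat O_M(1)$ by Lemma 6.1.

Insert this expansion for both factors. The product of the leading terms gives $T_n(F,\mathsf d\otimes\mathsf d_r)$, by the product formula and Proposition 4.2(ii). The terms of order $\varepsilon^2+n^{-1}$ contribute $\hat O_M(n^{1/2-2H}+n^{-1/2})$.

The cross terms have the form $\varepsilon n^{-1/2}\sum_kF'_kE_kI_1(y_k)$. Here $F'$ is regular, $E_k$ is an entry of $E_{k,0}$ or $E_{k,r}$, and $y=\mathsf d^i_r$ or $\mathsf d^i$. By (3.1),
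$$\sum_kF_k'E_kI_1(y_k)=\delta\Big(\sum_kF_k'E_ky_k\Big)+\sum_kE_kD_{y_k}F_k'+\sum_kF_k'D_{y_k}E_k .$$
Since $\mathsf d$ has both types, the first term is $\hat O_{L^2}(\sqrt n)$. The second is $\hat O_{L^2}(n\varepsilon)$.

For the third term, differentiate the iterated integral and integrate by parts in $t$. The path of $y$ has bounded variation, and $W^N_t$ is a convex combination of values of $W$. Hence $D_{y_k}E_k$ is a sum over components $j$ of integrals $\int I_1(\mathsf k(t)^j_k)\,\nu_j(dt)$. The signed measures $\nu_j$ live on $[-L,L+2]$, have bounded mass, and do not depend on $k$. For the type I kernel $x=\mathsf k(t)$, Lemma 4.1 gives
$$\sum_kF'_kI_1(x_k^j)=\delta\Big(\sum_kF_k'x_k^j\Big)+\sum_kD_{x_k^j}F_k'=\hat O_{L^2}(n^{H\vee(1-H)}).$$
After multiplication by $\varepsilon n^{-1/2}$, all three terms are $\hat O_{L^2}(n^{-\kappa})$. ∎

### 4.3 A mixed central limit theorem

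**Proposition 4.4.** *For $l=1,2$, let $F^l$ be regular weights such that $n^{-1}\sum_{k<n}\|F_k^l-\mathsf F^l(\mathsf X_k)\|^2_{2,2}\to0$, where $\mathsf F^l\in C_b^\infty$ takes symmetric values. Let $c^l$ be even sequences with $\sum_r|c^l_r|=\hat O(1)$ and $\psi_{c^l,H_*}\to\psi^l$ in $L^2$. Then $\sum_lT_n(F^l,\mathfrak q_{c^l})$ converges stably to the centered mixed normal law with variance*
$$2\int_0^1\Big\langle\operatorname{tr}\Big[\Big(\sum_l\psi^l\,\mathsf F^l(X_t)\Big)^2\Big]\Big\rangle dt .$$

*Proof.* By Proposition 4.2(i), two replacements can be made at an arbitrarily small asymptotic cost in $L^2$.

- We replace $c^l$ by a fixed finite sequence $c$ with $\psi_{c,H}$ close to $\psi^l$. Such a sequence exists by Lemma 6.4.
- For a large fixed $J$, we replace $F^l_k$ by $\mathsf F^l(\mathsf X_{\lfloor nj/J\rfloor})$ when $j/J\le k/n<(j+1)/J$.

By Proposition 4.2(ii), the sum then becomes a finite combination of double integrals with deterministic kernels. Its coefficients converge in probability by Lemma 3.1(v).

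Consider a deterministic linear combination $I_2(A_n)$ of these integrals, with $A_n$ symmetric. Since $g_{H_*}$ is bounded, the eigenvalues $\lambda_j$ of $A_n$ are uniformly $O(n^{-1/2})$. If $h$ has coordinates $h_j$ in an eigenbasis of $A_n$, then
$$Ee^{iI_2(A_n)+iI_1(h)}=\prod_j\frac{e^{-i\lambda_j}}{\sqrt{1-2i\lambda_j}}\exp\Big(-\frac{h_j^2}{2(1-2i\lambda_j)}\Big)=e^{-\|A_n\|^2-\|h\|^2/2}+o(1),$$
uniformly for bounded $\|h\|$. So the integrals converge stably to a Gaussian vector independent of the noise.

By (4.2), different blocks are asymptotically uncorrelated. A block with constant symmetric weights $\mathsf F^l$ has limiting variance $2J^{-1}\langle\operatorname{tr}[(\sum_l\psi_{c^l,H}\mathsf F^l)^2]\rangle$. Letting $J\to\infty$ and refining the fixed sequences completes the proof. ∎

## 5 Proofs of the main results

### 5.1 An approximate score

Fix a local alternative, and regard $S_n=S_n(u,\tau)$ and $\mathcal I_n=\mathcal I_n(u,\tau)$ as functions on $\mathbb R^{nd}$. For $s\in[0,1]$, let $\mathsf X^s=(\mathsf X_k)_{k\le n}$ be given by (3.2) with
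$$\varepsilon=n^{-H},\qquad H_*=H+su_nn^{-1/2},\qquad\sigma_*=\sigma+sn^{-1/2}\tau_n,\qquad b_*=b+s(b_n-b).$$
As $N\to\infty$, the laws of $\mathsf X^0$ and $\mathsf X^1$ converge to $P^n_{\mathfrak m}$ and $P^n_{\mathfrak m_n}$. Every choice of $s$ and $N$ as functions of $n$ gives an admissible sequence.

**Proposition 5.1.** *There are random variables $\chi_s\in[0,1]$ and numbers $\eta_n\to0$ with the following properties. For all $s$, all $N$ and all $f\in C_c^1(\mathbb R^{nd})$, we have $E(1-\chi_s)\le\eta_n$ and*
$$\Big|\frac d{ds}E[\chi_sf(\mathsf X^s)]-E\big[\chi_sf(\mathsf X^s)\,(S_n-s\mathcal I_n)(\mathsf X^s)\big]\Big|\le\eta_n\|f\|_\infty .$$

*Proof.* It suffices to prove that the errors tend to zero along an arbitrary sequence $(s,N)$, uniformly in $f$. Put
$$\sigma^+=\sigma_*^\top a_*^{-1},\qquad\Pi=\sigma^+\sigma_*,\qquad A=\sigma^+\tau_n-(I-\Pi)(\sigma^+\tau_n)^\top .$$
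Then $\Pi$ is symmetric, and
$$\sigma_*\Pi=\sigma_*,\qquad\sigma_*A=\tau_n,\qquad A+A^\top=\sigma_*^\top a_*^{-1}(\tau_n\sigma_*^\top+\sigma_*\tau_n^\top)a_*^{-1}\sigma_* .\tag{5.1}$$
When these functions serve as weights, they are evaluated at $\mathsf X_k$.

*Step 1: truncation.* Fix a cardinal function $\varphi_0$ supported in $(0,1)$, and let $v=y^{\varphi_0}$. The path of $v_j$ is constant on each side of $[j,j+1]$. Hence $D_{v^i_j}\Phi_k=0$ for $j\ne k$. By Lemma 3.1(iii),
$$\Gamma_k:=\varepsilon^{-1}\big(D_{v_k^1}\Phi_k,\dots,D_{v_k^m}\Phi_k\big)\,\sigma^+(\mathsf X_k)=I+O_M(\varepsilon).$$
Let $\Xi=\sum_k\|\Gamma_k-I\|^8$, with the Hilbert–Schmidt norm. Then $\Xi=O_M(n^{-1})$. Let $\chi=\chi_s$ be a fixed smooth $[0,1]$-valued function of $\Xi$ that equals $1$ for $\Xi\le2^{-9}$ and $0$ for $\Xi\ge2^{-8}$.

The probability of $\{\Xi>2^{-9}\}$ decays faster than any power of $n$. By Hölder's inequality and Lemma 3.1(iv), so do the $L^2$ norms of $1-\chi$, $D\chi$ and $\partial_s\chi$. On $\{\chi\ne0\}$ we have $\|\Gamma_k-I\|\le1/2$ for all $k$.

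*Step 2: the main shift.* Fix $\eta>0$. Lemma 6.3 provides $y=y^{\varphi_1}$ and $z=y^{\varphi_2}$, with $\varphi_1$ cardinal and $\varphi_2$ null, such that for large $n$
$$\big\langle\|\hat{\mathsf e}\hat y^\dagger-\mathsf P\|^2\big\rangle<\eta^2,\qquad\big\langle\|(\hat{\dot{\mathsf e}}-\hat z)\hat y^\dagger-\tfrac12\ell_{H_*}\mathsf P\|^2\big\rangle<\eta^2.\tag{5.2}$$
Define
$$h=U_n(A^\top;\mathsf e,y)+u_nU_n(\Pi;\dot{\mathsf e},y)-u_nU_n(\Pi;y,z).$$
The increment of the path of $h$ over $[k,k+1]$ is $n^{-1/2}(A\xi_k+u_n\Pi\dot\xi_k)$. The last term of $h$ does not affect this increment. Its purpose is to remove from $\delta(h)$ the part of $\dot\xi$ that the increments of $W$ do not determine.

Only boundedly many of the kernels $y_j,z_j$ act on a given interval $[k,k+1]$. So Lemma 3.1(iii) and (5.1) give
$$D_h\Phi_k=\varepsilon n^{-1/2}(\tau_n\xi_k+u_n\sigma_*\dot\xi_k)+O_M(\varepsilon^2n^{-1/2}).$$
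Comparing this with Lemma 3.1(iv), we obtain
$$\varrho_k:=\varepsilon^{-1}(\partial_s\Phi_k-D_h\Phi_k)=\hat O_M\big(n^{-1/2}(n^{-H}+n^{H-1})\big).$$

*Step 3: exact correction.* Let $\iota$ be a smooth compactly supported function on matrices with $\iota(\Gamma)=\Gamma^{-1}$ for $\|\Gamma-I\|\le1/2$. Put
$$h'=\sum_{k<n}\sum_{i\le m}\big(\sigma^+(\mathsf X_k)\,\iota(\Gamma_k)\,\varrho_k\big)^i\,v_k^i .$$
By (4.1),
$$\|h'\|_{1,2}=\hat O\big(n^{(1/2-H)_+}(n^{-H}+n^{H-1})\big)=\hat O(n^{-\kappa}).$$
Therefore $\delta(h')\to0$ in $L^2$.

On $\{\chi\neq0\}$ we have $D_{h'}\Phi_k=\varepsilon\varrho_k$, and so $D_{h+h'}\Phi_k=\partial_s\Phi_k$ for every $k$. Since $\mathsf X_{k+1}=\Phi_k(\mathsf X_k)$, induction on $k$ gives
$$\partial_s\mathsf X^s=D_{h+h'}\mathsf X^s\qquad\text{on }\{\chi\ne0\}.$$
Duality and (3.1) now yield
$$\frac d{ds}E[\chi f(\mathsf X^s)]=E\Big[f(\mathsf X^s)\big\{\chi\delta(h)+\chi\delta(h')-D_{h+h'}\chi+\partial_s\chi\big\}\Big].\tag{5.3}$$
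The norm of $h$ is bounded by a power of $n$. Hence the last three terms in braces tend to zero in $L^1$.

*Step 4: identification of $\delta(h)$.* Proposition 4.2(ii) and (4.3) give
$$\delta(h)=T_n(A^\top,\mathsf e\otimes y)+u_nT_n(\Pi,(\dot{\mathsf e}-z)\otimes y)+o_{L^2}(1).$$
Let $\mathfrak q^{(l)}=\mathfrak q_{c^{(l)}(H)}$. By Lemma 6.4 and $H_*-H=O(n^{-1/2})$, the symbols of $\mathfrak q^{(1)}$ and $\mathfrak q^{(2)}$ differ from $\mathsf P$ and $\ell_{H_*}\mathsf P$ by $o(1)$ in $L^2$. By (5.2) and Proposition 4.2(i), the $L^2$ distance between $\delta(h)$ and
$$T_n(A^\top,\mathfrak q^{(1)})+\tfrac12u_nT_n(\Pi,\mathfrak q^{(2)})$$
is at most $C\eta+o(1)$, where $C$ does not depend on $\eta$.

The tensor $\mathfrak q^{(1)}$ and its transpose have the same symbol. So (4.3) and Proposition 4.2(i) allow us to replace $A^\top$ by $\frac12(A+A^\top)$. By (5.1), this differs from $\sigma_*^\top G_1\sigma_*$ by $o(1)$ in $C_b^\infty$. Likewise $\frac12u_n\Pi$ differs from $\sigma_*^\top G_2\sigma_*$ by $o(1)$. Restricting the weights to $\mathcal K$ also costs $o(1)$. Thus
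$$\Big\|\delta(h)-\sum_{l=1,2}T_n(1_{\mathcal K}\,\sigma_*^\top G_l\sigma_*,\mathfrak q^{(l)})\Big\|_{L^2}\le C\eta+o(1).\tag{5.4}$$

By Proposition 4.3, $S_n(\mathsf X^s)$ equals the sum in (5.4) plus
$$\frac1{\sqrt n}\sum_{l}\sum_{k\in\mathcal K}\sum_rc^{(l)}_r\big\{\gamma_{H_*}(r)\operatorname{tr}(G_la_*)-\gamma_H(r)\operatorname{tr}(G_la)\big\}(\mathsf X_k)+o_{L^2}(1).$$
Taylor's formula, (2.2) and Lemma 6.4 turn this expression into
$$\frac sn\sum_k\Big\langle\operatorname{tr}\big[(G_1+\ell_HG_2)(\dot a+u\ell_Ha)\big](\mathsf X_k)\Big\rangle+o_{L^2}(1)=s\,\mathcal I_n(\mathsf X^s)+o_{L^2}(1).$$
Hence $\|\delta(h)-(S_n-s\mathcal I_n)(\mathsf X^s)\|_{L^2}\le C\eta+o(1)$. Insert this in (5.3). Since $\eta$ is arbitrary and $\chi$ does not depend on it, the proposition follows. ∎

### 5.2 Proof of Theorem 1

The convergence of $\mathcal I_n$ follows from the continuity of $X$. Propositions 4.3 and 4.4, with Lemma 6.4, show that $S_n$ converges stably to a centered mixed normal law. Its variance is
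$$2\int_0^1\big\langle\operatorname{tr}[(\sigma^\top(G_1+\ell_HG_2)\sigma)^2](X_t)\big\rangle dt=\mathcal I(u,\tau).$$

Take $\rho\in C_c^\infty(\mathbb R;[0,1])$ and $f\in C_c^1(\mathbb R^{nd})$ with $|f|\le1$, and set
$$f_s=f\,\rho(S_n)\exp\big(-sS_n+\tfrac12s^2\mathcal I_n\big).$$
Since $\mathcal I_n$ is uniformly bounded, $\|f_s\|_\infty\le C_\rho$. Moreover, $\partial_sf_s=-(S_n-s\mathcal I_n)f_s$. Proposition 5.1 therefore gives
$$\Big|\frac d{ds}E[\chi_sf_s(\mathsf X^s)]\Big|\le C_\rho\eta_n .$$
Integrate over $s$, remove $\chi_0$ and $\chi_1$, let $N\to\infty$, and take the supremum over $f$. With $\Lambda_n=S_n-\frac12\mathcal I_n$, the result is
$$\big\|\rho(S_n)e^{-\Lambda_n}P^n_{\mathfrak m_n}-\rho(S_n)P^n_{\mathfrak m}\big\|_{TV}\le3C_\rho\eta_n .$$
In particular,
$$E_{\mathfrak m}\Big[\rho(S_n)\Big|e^{-\Lambda_n}\frac{dP^n_{\mathfrak m_n}}{dP^n_{\mathfrak m}}-1\Big|\Big]\to0 .$$
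Since $S_n$ is tight and $\rho$ is arbitrary, the expansion follows. ∎

### 5.3 Proof of Theorem 2

(i) Use the admissible sequence $(H_n,b_n,\sigma_n)$ with $\varepsilon=n^{-H_n}$. Let $\bar a_j$ be the average of $\sigma_n\sigma_n^\top(X_{k/n})$ over $k\in\mathcal K_j$. Propositions 4.3 and 4.2(i) give
$$\varepsilon^{-2}R_j(r)=|\mathcal K_j|\,\gamma_{H_n}(r)\,\bar a_j+\hat O_P(\sqrt n).\tag{5.5}$$
This holds simultaneously for the $O(L^2)$ pairs $(j,r)$.

Write $\rho_H(r)=\gamma_H(r)/\gamma_H(0)$. By (5.5), $\hat\rho_r=\rho_{H_n}(r)+\hat O_P(n^{-1/2})$. The variable $\zeta_0+2\zeta_1+\zeta_2$ is the second-order difference with step two, so self-similarity gives $4^H=6+8\rho_H(1)+2\rho_H(2)$. Hence
$$\tilde H_n-H_n=\hat O_P(n^{-1/2}).\tag{5.6}$$

Let $c=c^{(0)}(H_n)$, so that $\sum_rc_r\gamma_{H_n}(r)=0$. By (5.5), $\varepsilon^{-2}\sum_rc_rR_j(r)=\hat O_P(\sqrt n)$. We may therefore replace $R_j(0)$ by its leading term, and we get
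$$\sqrt n\,\gamma_{H_n}(0)\sum_rc_r\hat\rho_r=\frac{\varepsilon^{-2}}{d\sqrt n}\sum_j\sum_{k\in\mathcal K_j}\sum_rc_r(\Delta_k^{(2)})^\top\bar a_j^{-1}\Delta^{(2)}_{k+r}+\hat O_P(n^{-1/2}).$$
The weights $\bar a_j^{-1}$ are regular. By Lemma 3.1(i), they approach $a^{-1}(\mathsf X_k)$ in $\|\cdot\|_{2,2}$, uniformly in $k\in\mathcal K_j$. Apply Propositions 4.3 and 4.4 with $\mathsf F=\sigma^\top a^{-1}\sigma$, a projection of rank $d$, and with $\psi=\ell_H-\langle\ell_H\rangle$. The last display converges in law to $\mathcal N(0,2V/d)$, where $V=\langle\ell_H^2\rangle-\langle\ell_H\rangle^2>0$.

Now put $\tilde c=c^{(0)}(\tilde H_n)$. Since $\sum_r\tilde c_r\rho_{\tilde H_n}(r)=0$, the definition of $\hat H_n$ can be written as
$$\hat H_n-\tilde H_n=\frac{\sum_r\tilde c_r\,(\hat\rho_r-\rho_{\tilde H_n}(r))}{\sum_r\tilde c_r\,\partial_H\rho_{\tilde H_n}(r)} .$$
The denominator tends to $V/\gamma_H(0)$ in probability. Taylor's formula, (5.6) and Lemma 6.4 give
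$$\hat H_n-H_n=\frac{\sum_rc_r\hat\rho_r}{\sum_r\tilde c_r\,\partial_H\rho_{\tilde H_n}(r)}+\hat O_P(n^{-1}).$$
So the limit law is normal with variance $2/(dV)=v_H$.

(ii) The models $\mathfrak m_n(u)$ have direction $(u,-\frac u2\langle\ell_H\rangle\sigma)$. For this direction, (2.1) equals the constant $u^2/v_H$. By Theorem 1, this one-parameter family is LAN with information $1/v_H$. The stated inequality is the Hájek–Le Cam minimax theorem for such a family [VW96, §3.11]. Applying (i) along convergent sequences of values of $u$ gives equality for $\hat H_n$. ∎

### 5.4 Proof of Theorem 3

The models with parameter $\vartheta+r_n(u,w)$ form a local alternative with the stated direction, so Theorem 1 applies. Formula (2.1) can be written as
$$\mathcal I(u,\tau)=\frac12\int_0^1\big\|a^{-1/2}\dot aa^{-1/2}(X_t)+u\langle\ell_H\rangle I\big\|^2dt+\frac{u^2}{v_H}.$$
The independence assumptions therefore make $\mathcal I(\vartheta)$ positive definite.

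Differentiate $S_n(\vartheta)$ in the direction $r_n(u,w)$. When the derivative falls on $G_l$ or $c^{(l)}$, it produces a centered form multiplied by $\hat O(n^{-1/2})$. This is $o_P(1)$ by Propositions 4.3 and 4.2. In the term that comes from $n^{2H}$, the quadratic form may be replaced by its centering for the same reason. What remains is, with the opposite sign, the first-order Taylor term computed in Step 4 above. Hence
$$\partial_\vartheta S_n(\vartheta)\,r_n\to-\mathcal I(\vartheta)\quad\text{in probability}.$$

On the ball of radius $n^{-1/4}$ around $\vartheta$, Lemma 6.4 bounds the second derivatives of $S_n$ by
$$\hat O(n^{-1/2})\sum_k\big(1+n^{2H}|\Delta_k^{(2)}|^2\big)=\hat O_P(\sqrt n).$$
So $\partial_\vartheta S_n(\tilde\vartheta_n)r_n\to-\mathcal I(\vartheta)$ as well, and
$$\partial_\vartheta S_n(\tilde\vartheta_n)(\hat\vartheta_n-\vartheta)=-S_n(\vartheta)+\hat O_P(n^{1/2-2/3}).$$
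This proves the expansion of $\hat\vartheta_n$.

For the preliminary estimator, use $\tilde H_n$, and let $\tilde\theta_n$ minimize over $\theta'$ the $L^2(dt)$ distance between
$$\frac{n^{2\tilde H_n-1}}{\gamma_{\tilde H_n}(0)}\sum_{k\in\mathcal K,\,k\le nt}\Delta_k^{(2)}(\Delta_k^{(2)})^\top\qquad\text{and}\qquad\mathcal A_n(\theta')(t)=\frac1n\sum_{k\in\mathcal K,\,k\le nt}a_{\theta'}(X_{k/n}).$$
At $\theta'=\theta$ this distance is $\hat O_P(n^{-1/2})$, by Propositions 4.3 and 4.2 and by (5.6). Hence $\|\mathcal A_n(\tilde\theta_n)-\mathcal A_n(\theta)\|=\hat O_P(n^{-1/2})$.

Almost surely, $\mathcal A_n$ converges in $C^1$ to the map $\theta'\mapsto\int_0^\cdot a_{\theta'}(X_t)dt$. This map has an injective derivative at $\theta$, and it takes its value at $\theta$ nowhere else. By compactness, $\|\mathcal A_n(\theta')-\mathcal A_n(\theta)\|\ge c|\theta'-\theta|$ for large $n$, with a random constant $c>0$. Thus $\tilde\theta_n-\theta=\hat O_P(n^{-1/2})$. ∎

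## 6 Technical lemmas

### 6.1 Estimates for the differential equation

Fix $\alpha\in(\frac14,H\wedge\frac13)$ and $p\in(1/\alpha,4)$. For a continuous path $Z$ of bounded variation, let $|||Z|||$ be the homogeneous $p$-variation norm of its iterated integrals of orders one to three. Let $Z^\pi$ denote linear interpolation on a uniform partition $\pi$ of $[0,1]$. We quote three facts.

**(R1)** ([FH20, Theorem 10.9], [FV10, Chapter 15].) Let $Z$ have independent centered Gaussian components with stationary increments. Suppose that their variance functions are concave, nondecreasing and at most $Kt^{2\alpha}$ on $[0,1]$. Then each moment of $|||Z^\pi|||$ is bounded in terms of $K,\alpha,p$ and the dimension. Moreover, $(B^H)^\pi$ converges in probability as a $p$-rough path when the mesh tends to zero.

**(R2)** ([FV10, §9.4, Chapter 10, Proposition 11.11].) For vector fields in a bounded subset of $C_b^\infty$, the displacement and each spatial derivative of the flow are bounded in terms of $|||Z|||$. The solution is continuous in the vector fields and the rough path. Adjoining paths of total variation at most one to $Z$ gives a norm of at most $C(1+|||Z|||)$.

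**(R3)** ([CLL13], in the form given in [FR13].) Let $Z$ be a centered Gaussian process with $E|||Z|||\le K$. Suppose that its Cameron–Martin paths satisfy $\|h\|_{q\text{-var}}\le K\|h\|$, where $1\le q<2$ and $1/p+1/q>1$. Then $[0,1]$ splits into a random number $\mathsf N$ of intervals on each of which $|||Z|||\le K'$, and
$$P(\mathsf N>r)\le K'\exp(-r^{2/q}/K').$$
The constant $K'$ depends only on $K,p,q$ and the dimension.

The bounds below are uniform in $\pi$ and in $H'$ near $H$. We write $B=B^{H'}$ and $\dot B=\partial_{H'}B^{H'}$. These two processes are dependent, so (R1) does not apply to the pair directly.

**Lemma 6.1.** *Let $Z$ consist of finitely many independent copies of $(B,\dot B)$. Then every moment of $|||Z^\pi|||$ is uniformly bounded.*

*Proof.* Put $\mu=\mu_{H'}$ and $\nu=\frac12\partial_{H'}\log\mu$. One component of $(B,\dot B)$ has stationary increments, with the real spectral matrix
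$$\mu\begin{pmatrix}1&\nu\\\nu&\nu^2\end{pmatrix}.$$
Fix $\alpha'\in(H,1)$, and choose $K\ge K'$ so that $\bar\mu:=K\mu_\alpha+K'\mu_{\alpha'}\ge\mu|\nu|$. Let $V_1,V_2,V_3$ be new independent processes with spectral density $\bar\mu$, and put $U=(V_1+V_3,V_2+V_3)$.

For $j\in\{1,2,3,4\}$, the process $(B,\dot B)+jU$ has the law of $(V_1'+V_3',V_2'+V_3')$, where the $V_i'$ are independent with the nonnegative spectral densities
$$j^2\bar\mu+\mu(1-\nu),\qquad j^2\bar\mu+\mu(\nu^2-\nu),\qquad j^2\bar\mu+\mu\nu .$$
Their variance functions are $j^2(Kt^{2\alpha}+K't^{2\alpha'})$ plus bounded combinations of $t^{2H'}\log^lt$ with $l\le2$. If $K'$ is fixed and $K$ is large, these functions are concave and increasing on $[0,1]$.

Carry out this construction independently for every component and every copy. Then (R1) bounds the moments of $|||(Z+jU)^\pi|||$. An iterated integral of order at most three of $(Z+jU)^\pi$ is a polynomial of degree at most three in $j$. Its value at $j=0$ is therefore a fixed linear combination of its values at $j=1,2,3,4$. The triangle inequality for the variation norms finishes the proof. ∎

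**Lemma 6.2.** *Let $\Psi(x,\theta,H')$ be the value at a time $t\le1$ of the solution of*
$$dx_t=V(x_t,\theta)\,dB_t^\pi+V'(x_t,\theta)\,dw_t,\qquad x_0=x .$$
*Here $w$ is a deterministic continuous path of total variation at most one, $\theta$ ranges over a ball, and $V,V'$ range over a bounded subset of $C_b^\infty$. Then, for $j\in\{0,1\}$, all $r$, and all multi-indices $\beta,\beta'$, every moment of*
$$\sup_x\big\|D^r\partial_{H'}^j\partial_\theta^\beta\partial_x^{\beta'}(\Psi-x)\big\|$$
*is uniformly bounded.*

*Proof.* We first verify the hypothesis of (R3). Take a partition of $[0,1]$ into intervals $J$, and consider the covariance matrix of the increments of one component of $B$. Its off-diagonal entries all have the sign of $H'-\frac12$. The sum of the row indexed by $J$ is $\operatorname{Cov}(B_J,B_1)$. This is nonnegative, and it is at most $2|J|$ when $H'\ge1/2$. In both cases the absolute row sum is at most $2|J|^{2\alpha}$.

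By duality, Cameron–Martin paths satisfy $\sum_J|h_J|^2|J|^{-2\alpha}\le2\|h\|^2$. Hölder's inequality gives $\|h\|_{q\text{-var}}\le\sqrt2\|h\|$ with $q=2/(1+2\alpha)$, and $1/p+1/q>1$. Linear interpolation increases the $q$-variation by at most a constant factor. Hence (R3) applies to $B^\pi$, and $EC^{\mathsf N}$ is uniformly bounded for every $C$.

Let $(B^{(i)},\dot B^{(i)})$, $1\le i\le r$, be independent copies of $(B,\dot B)$. Drive the equation by the interpolation of
$$B+t_0\dot B+\sum_{i=1}^rt_i\big(B^{(i)}+t_0\dot B^{(i)}\big).$$
Apply $\partial_{t_0}^j\partial_{t_1}\cdots\partial_{t_r}\partial_\theta^\beta\partial_x^{\beta'}$ to the displacement at $t_0=\dots=t_r=0$. The mean square of the result with respect to the copies is the squared norm in the statement.

Let $R=(1+|||Z|||)^3$, where $Z$ collects $w$ and all the interpolated processes. By Lemma 6.1 and (R2), $R$ has uniformly bounded moments. Substitute $t_i=t_i'/R$, so that each additional driver is divided by $R$ or $R^2$. Every iterated integral containing an additional driver then has variation norm bounded by a constant. Thus the enlarged driver has bounded norm on each of the $\mathsf N$ intervals given by (R3).

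Treat $\theta$ and the $t_i'$ as constant state variables. By (R2), the flow over each of these intervals has bounded derivatives up to any fixed order. By the chain rule, the composition of these flows has derivatives bounded by $C^{\mathsf N}$. The derivative under consideration is therefore at most $C^{\mathsf N}R^{r+1}$, uniformly in $x$. ∎

*Proof of Lemma 3.1.* By self-similarity, the flow of (3.2) from $k$ to $l$ is the time-one map $\Psi$ of
$$dx_t=\theta_0b_*(x_t)\,dt+\theta_1\sigma_*(x_t)\,dB^\pi_t,\qquad\theta_0=(l-k)/n,\quad\theta_1=\varepsilon(l-k)^{H_*}.$$
Here $\theta_0\le C\theta_1\le C'$. By Lemma 6.2, Taylor expansions in $\theta$ hold in the sense of $O_M$. The bounds are uniform in the starting point, so the chain rule allows us to substitute $\mathsf X_k$ for it. Expansion to order zero gives the first bound in (i). Expansion to order two, with $l=k+1$, gives (ii).

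To compute $D_y$, add the term $\theta_2\sigma_*\,dw$, where $w$ is the interpolated path of $y$ divided by $[y]$. Then $D_y=\varepsilon[y]\,\partial_{\theta_2}$ at $\theta_2=0$. Doing this for one or two directions gives the rest of (i). At $\theta=0$ we have $\partial_{\theta_2}\Psi=\sigma_*(x)(w_1-w_0)$, which gives (iii).

For (iv), add the terms $\theta_3\beta\,dt+\theta_4\tau\,dB^\pi$. Then
$$\partial\Phi_k=u\,\partial_{H'}\Psi+n^{-1}\partial_{\theta_3}\Psi+\varepsilon\,\partial_{\theta_4}\Psi .$$
Taylor's formula gives $\partial_{H'}\Psi=\varepsilon\sigma_*\dot\xi_k+O_M(\varepsilon^2)$ and $\partial_{\theta_4}\Psi=\tau\xi_k+O_M(\varepsilon)$. The polynomial bounds on the total derivatives follow from Lemma 6.2 and the chain rule.

For (v), return to the original time scale, where the mesh is $1/(nN)$. By Lemma 6.2 with $j=1$, replacing $B^{H_*}$ by $B^H$ changes the solution by $O(|H_*-H|)$ in $L^2$. Then apply (R1) and (R2). ∎

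### 6.2 Kernels for the main shift

**Lemma 6.3.** *For every $\eta>0$ there are a cardinal function $\varphi_1$ and a null function $\varphi_2$ such that $y=y^{\varphi_1}$ and $z=y^{\varphi_2}$ satisfy (5.2) for all $H_*$ near $H$.*

*Proof.* For fixed $\varphi_1$ and $\varphi_2$,
$$|\hat y|^2\le C(1+|\omega|^{2H_*-1}),\qquad|\hat z|\le C,\qquad|\hat{\mathsf e}|^2+|\hat{\dot{\mathsf e}}|^2\le C|\omega|^{1-2H_*}(1+\log^2|\omega|).$$
By dominated convergence, the integrals in (5.2) are continuous in $H_*$. So we may take $H_*=H$.

*A density statement.* Let $w>0$ be even and integrable. Let $\mathcal E_w$ be the real Hilbert space of $\ell^2$-valued functions $v$ such that
$$v(\omega)\perp\hat{\mathsf e}(\omega),\qquad v_{-j}(-\omega)=\overline{v_j(\omega)},\qquad\langle w|v|^2\rangle<\infty.$$
If $\varphi$ is null, all Fourier coefficients of $(\hat y^\varphi,\hat{\mathsf e})$ vanish, so $\hat y^\varphi\in\mathcal E_w$. We claim that these functions are dense in $\mathcal E_w$.

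Suppose that $v\in\mathcal E_w$ is orthogonal to all of them. Integer translates of null functions are null, so $(\hat y^\varphi,v)=0$ a.e. for each null $\varphi$. Take $\varphi=\phi'$, with $\phi$ running through a countable dense subset of $C_c^\infty(0,1)$. Put $\lambda_j=\omega+2\pi j$ and
$$\beta_j=\overline{v_j(\omega)}\,\lambda_j\,\mu_H(\lambda_j)^{-1/2}.$$
For a.e. $\omega$, the periodic distribution $\sum_j\beta_je^{2\pi ijt}$ then vanishes on $(0,1)$. It is supported on $\mathbb Z$, so $\beta_j$ is a polynomial in $j$.

Since $v(\omega)\in\ell^2$, we have $\sum_j|\beta_j|^2|\lambda_j|^{-1-2H}<\infty$. As $H<1$, the polynomial must be constant. This says that $v(\omega)$ is parallel to $\hat{\mathsf e}(\omega)$. Hence $v=0$, which proves the claim.

*Choice of $y$ and $z$.* For cardinal $\varphi_1$ we have $(\hat y,\hat{\mathsf e})=1$. Also $(\hat{\dot{\mathsf e}},\hat{\mathsf e})=\frac12\partial_Hf_H$. Denoting by $\perp$ the component orthogonal to $\hat{\mathsf e}$, we get
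$$\hat y=\hat{\mathsf e}/f_H+y^\perp,\qquad\hat{\dot{\mathsf e}}=\tfrac12\ell_H\hat{\mathsf e}+\dot{\mathsf e}^\perp .$$
Therefore
$$\hat{\mathsf e}\hat y^\dagger-\mathsf P=\hat{\mathsf e}(y^\perp)^\dagger,\qquad(\hat{\dot{\mathsf e}}-\hat z)\hat y^\dagger-\tfrac12\ell_H\mathsf P=(\dot{\mathsf e}^\perp-\hat z)\hat y^\dagger+\tfrac12\ell_H\hat{\mathsf e}(y^\perp)^\dagger .$$

Start with any cardinal function. By the bounds at the beginning of the proof, $y^\perp\in\mathcal E_w$ for $w=(1+\ell_H^2)f_H$. By the density statement, subtracting a null function makes the norm of $y^\perp$ in this space as small as we wish. This fixes $y$.

Next, $\dot{\mathsf e}^\perp\in\mathcal E_w$ for $w=|\hat y|^2$. We choose $z$ so that $\hat z$ is close to $\dot{\mathsf e}^\perp$ in that space. ∎

### 6.3 The coefficients of the quadratic variations

**Lemma 6.4.** *The functions $\psi_{c,H}$, with $c$ even and finitely supported, are dense among the even real functions in $L^2(-\pi,\pi)$. For $l=0,1,2$, the sequences $c^{(l)}(H)$ and their first two derivatives in $H$ have $\ell^1$ norms $\hat O(1)$, locally uniformly in $H$. If $H_*\to H$, then $\psi_{c^{(l)}(H_*),H_*}$ converges in $L^2$ to $\ell_H-\langle\ell_H\rangle$, $1$ and $\ell_H$ for $l=0,1,2$, respectively.*

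*Proof.* If an even function $\phi\in L^2$ is orthogonal to all $\psi_{c,H}$, then all Fourier coefficients of $\phi g_H$ vanish. So $\phi=0$, which proves the density. The convergence for $l=1,2$ follows by comparing the minimizer with a fixed sequence $c$, because $g_H$ and $\ell_H$ are continuous in $H$ as elements of $L^2$. The case $l=0$ follows from these two.

A trigonometric polynomial $T$ of degree $L$ satisfies $\sup|T|^2\le(2L+1)\langle|T|^2\rangle$. So the set $|\omega|\le1/(2L+1)$ carries at most the fraction $1/\pi$ of $\langle|T|^2\rangle$. Since $g_H(\omega)\ge c|\omega|^3$, we get
$$\langle g_H^2|T|^2\rangle\ge cL^{-6}\langle|T|^2\rangle .$$
Hence the matrix of the normal equations for $c^{(1)}$ and $c^{(2)}$ has an inverse of norm $O(L^6)$. Its entries, the right-hand sides, and their derivatives in $H$ are bounded. This gives bounds that are polynomial in $L$. The same holds for $c^{(0)}$, because
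$$\langle\psi_{c^{(1)},H}\rangle=\langle\psi_{c^{(1)},H}^2\rangle\ge\langle g_H\rangle^2/\langle g_H^2\rangle.\qquad∎$$
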